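\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}
\newtheorem*{outline}{Outline}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uni}{\varpi}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\bl}{\bar{\ell}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BS}{\operatorname{BS}}
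\newcommand{\HH}{\operatorname{H}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title{Almost commuting $p$-adic matrices and ultrametric instability of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that almost commuting matrices over $\Z_p$ need not be close to commuting matrices, with an optimal bound on the distance. Thus $\Z^2$ is not stable in the $p$-adic version of Ulam stability, which answers a question of Fournier-Facio and provides a finitely presented unstable group. Instability holds for all closed orientable surface groups of positive genus, over every non-Archimedean local field. We characterise stability with a linear estimate in terms of the second cohomology of the profinite completion. In characteristic $0$ we determine all stable amenable groups: they are those whose profinite completion has a Sylow $p$-subgroup that is finite or virtually $\Z_p$. In every positive characteristic we exhibit an unstable finite group.
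\end{abstract}

\tableofcontents

\section{Introduction}

Let $\K$ be a non-Archimedean local field with ring of integers $\oo$, uniformiser $\uni$ and residual characteristic $p$, and put $r=|\uni|$. The basic case is $\oo=\Z_p$, where $r=1/p$. The norm $\|A\|=\max_{i,j}|A_{ij}|$ induces a bi-invariant ultrametric on $\GL_n(\oo)$. For a countable group $\Gamma$, the \emph{defect} of a map $\varphi\colon\Gamma\to\GL_n(\oo)$ is $\sup_{g,h}\|\varphi(gh)-\varphi(g)\varphi(h)\|$.

\begin{definition}[Fournier-Facio \cite{FF}]
The group $\Gamma$ is \emph{uniformly $\GL(\oo)$-stable}, or \emph{stable} for short, if for every $\varepsilon>0$ there is $\delta>0$, independent of $n$, such that every map $\Gamma\to\GL_n(\oo)$ of defect at most $\delta$ is uniformly within $\varepsilon$ of a homomorphism. The estimate is \emph{linear} if $\delta$ can be taken proportional to $\varepsilon$ for small $\varepsilon$, and \emph{optimal} if one can take $\delta=\varepsilon$.
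\end{definition}

For finitely presented groups this agrees with pointwise stability \cite[Theorem 1.4]{FF}. Many groups are shown to be stable in \cite{FF}; in characteristic $0$ they include finitely generated virtually free groups and the Baumslag--Solitar groups $\BS(m,n)$ with $\nu_p(m)\neq\nu_p(n)$. The strongest negative result there is the existence of a finitely generated, residually finite unstable group \cite[Theorem 1.12]{FF}. Whether a finitely presented group can be unstable is left open, and the case of $\Z^2$ is singled out as the main problem \cite[Questions 10.1 and 10.6]{FF}, \cite[Section 3]{GAGTA}. Our first result settles both questions.

\begin{theorem}[Theorem \ref{thm:z2}]\label{intro:z2}
For every $k\geq1$ there exist $A,B\in\GL_{3k^2}(\oo)$ with $\|AB-BA\|=r^{k+1}$, such that
\[\max\{\|A-A'\|,\|B-B'\|\}\geq r\]
for all commuting matrices $A',B'$. In particular $\Z^2$ is not stable.
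\end{theorem}

The constant $r$ is best possible, because two commuting matrices over the residue field always have commuting lifts (see \cite[Section 3]{DC} for a proof and earlier references). So, in the worst case, an arbitrarily small commutator guarantees no more than a commutator of norm $r$ does.

The Archimedean counterparts of Theorem \ref{intro:z2} are due to Voiculescu \cite{Voi} and Choi \cite{Choi}. Our obstruction is different: commuting matrices have a common eigenvector, while $A$ and $B$ do not even have an approximate one. The closest work on the algebraic side concerns lifting from $\F_p$ to $\Z/p^2\Z$. De Clercq \cite{DC} constructed triples of commuting matrices without commuting lifts, Conti, Demarche and Florence \cite{CDF} proved that representations of surface groups do lift, and Khare and Merkurjev \cite{KM} studied the problem for finite groups. A failure of that kind does not imply instability, for which one needs non-liftable representations that satisfy the relations to arbitrarily high order.

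\medskip

Instability is not peculiar to $\Z^2$.

\begin{theorem}[Theorems \ref{thm:retract} and \ref{thm:surface}]\label{intro:examples}
The following groups are not stable:
\begin{enumerate}
\item Groups with a finite-index subgroup that retracts onto $\Z^2$.
\item Groups with a finite-index subgroup that is the fundamental group of a closed orientable surface of genus at least $1$.
\end{enumerate}
\end{theorem}

Item 1 covers non-free right-angled Artin groups, braid groups on at least three strands, and all non-trivial torus knot groups. The last case answers \cite[Question 10.2]{FF}.

\medskip

On the positive side, \cite[Theorems 1.8 and 1.9]{FF} give sufficient conditions for stability with a linear estimate. We find the exact condition, in terms of the profinite completion $\hG$.

\begin{theorem}[Theorem \ref{thm:linear}]\label{intro:linear}
A countable group $\Gamma$ is stable with a linear estimate if and only if a single power of $\uni$ annihilates $\HH^2(\hG;M)$ for all finite $\oo[\hG]$-modules $M$. It is stable with an optimal estimate if and only if $\cd_p(\hG)\leq1$.
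\end{theorem}

For a large class of groups, we can remove every assumption on the estimate. When $\K$ has characteristic $0$, let $d(\Gamma)$ be the supremum of the dimensions of the $p$-adic Lie groups $\overline{\rho(\Gamma)}$, over all homomorphisms $\rho\colon\Gamma\to\GL_n(\oo)$ and all $n$.

\begin{theorem}[Theorem \ref{thm:class}]\label{intro:class}
Let $\K$ have characteristic $0$. Suppose that $\Gamma$ has no non-abelian free subgroup, or that $d(\Gamma)<\infty$. Then $\Gamma$ is stable if and only if a Sylow $p$-subgroup of $\hG$ is finite or virtually $\Z_p$. In that case the estimate is linear.
\end{theorem}

This applies to all amenable groups, which in the unitary setting are always uniformly stable by Kazhdan's theorem \cite{Kaz}. It also shows that $\SL_n(\Z)$ is unstable for $n\geq3$. We further prove that in characteristic $0$ the conditions of \cite{FF} for the stability of wreath products with $\Z$ and of Baumslag--Solitar groups are necessary (Corollary \ref{cor:class} and Proposition \ref{prop:BS}). We do not know whether, in characteristic $0$, every stable group has a linear estimate; with Theorem \ref{intro:linear}, this would complete the classification.

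\medskip

Finally, \cite[Subsection 7.4]{FF} asks whether all finite groups are stable in characteristic $p$, and proves this for $\Z/2\Z$. The answer is negative.

\begin{theorem}[Theorem \ref{thm:finite} and Proposition \ref{prop:cyclic}]\label{intro:finite}
Let $\K$ have characteristic $p$. Then there exists a finite metabelian group that is not stable. On the other hand, all cyclic $p$-groups are stable.
\end{theorem}

\begin{outline}
Section \ref{s:preli} translates stability into a lifting problem. Section \ref{s:z2} contains the matrices of Theorem \ref{intro:z2} and their first applications. Section \ref{s:graded} develops a second obstruction, which handles surface groups. Theorems \ref{intro:linear}, \ref{intro:class} and \ref{intro:finite} are proved in Sections \ref{s:linear}, \ref{s:class} and \ref{s:charp}. Section \ref{s:q} lists what remains open.
\end{outline}

\section{Preliminaries}\label{s:preli}

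\begin{notation}
We write $\oo_k=\oo/\uni^k\oo$ and $\kk=\oo_1$. The norm is extended to an algebraic closure $\overline{\K}$, and to vectors and matrices over it by taking maxima. Identity matrices are denoted by $1$, and $[g,h]=g^{-1}h^{-1}gh$.
\end{notation}

A \emph{representation modulo $\uni^k$} is a homomorphism $\Gamma\to\GL_n(\oo_k)$, and a \emph{lattice} is a homomorphism $\Gamma\to\GL_n(\oo)$. We identify these with right modules of row vectors, except in Sections \ref{s:linear} and \ref{s:charp}, where column vectors are used. A representation modulo $\uni^k$ is \emph{liftable modulo $\uni^m$}, for $m\leq k$, if its reduction modulo $\uni^m$ is the reduction of a lattice. This depends only on the isomorphism class of the module.

A map has defect at most $r^k$ exactly when it reduces to a homomorphism modulo $\uni^k$. The definition of stability therefore takes the following form \cite[Lemmas 2.1 and 3.5]{FF}.

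\begin{lemma}\label{lem:dictionary}
The group $\Gamma$ is stable if and only if for every $m$ there is $k\geq m$ such that all representations of $\Gamma$ modulo $\uni^k$ are liftable modulo $\uni^m$. The estimate is linear if and only if there is $l$ such that $k=m+l$ works for all large $m$, and optimal if and only if $l=0$ works.
\end{lemma}

To prove instability we will fix $m$ and find representations modulo arbitrarily high powers of $\uni$ that are not liftable modulo $\uni^m$. All these representations and lattices extend continuously to $\hG$, so stability depends only on $\hG$.

If $N$ is a representation of a group $U$, its \emph{twists} are its precompositions with automorphisms of $U$.

\begin{lemma}\label{lem:induce}
Let $U,V$ be normal subgroups of a group $G$, with $V$ of finite index. Let $N$ be a representation of $U$ modulo $\uni^k$ on which $U\cap V$ acts trivially. Then there is a representation of $G/V$ modulo $\uni^k$ whose restriction to $U$ is the direct sum of the twists of $N$ by conjugation with a set of coset representatives of $UV$ in $G$.
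\end{lemma}

\begin{proof}
Induce $N$ from $UV/V\cong U/(U\cap V)$ to $G/V$.
\end{proof}

\section{Almost commuting matrices}\label{s:z2}

In this section $\K$ is arbitrary. We construct the matrices of Theorem \ref{intro:z2}, and then transfer their instability to other groups by induction of representations.

\subsection{The construction}

The matrices model multiplication by $x$ and $y$ on the ideal $(\uni,x,y)^{2k-1}$ of $\oo[x,y]$, subject to the relations $x^{2k}=y^{2k}=0$ and $x^ky^k=\uni^{2k}$. The point is that these three equations have no common solution.

Fix $k\geq1$, and consider column vectors $e_{ij}$ forming a basis indexed by the L-shaped set
\[\Omega=\{(i,j):0\leq i,j\leq2k-1,\ \min\{i,j\}\leq k-1\},\qquad|\Omega|=3k^2.\]
Put $w_{ij}=\uni$ if $i+j\leq2k-2$, and $w_{ij}=1$ otherwise. Define matrices $X,Y$ over $\oo$ by
\begin{align*}
Xe_{ij}&=w_{ij}e_{i+1,j}\ \text{ if }(i+1,j)\in\Omega, & Ye_{ij}&=w_{ij}e_{i,j+1}\ \text{ if }(i,j+1)\in\Omega,\\
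Xe_{k-1,k+j}&=\uni^{j+1}e_{0j}\ \text{ for }0\leq j<k, & Ye_{k+i,k-1}&=\uni^{i+1}e_{i0}\ \text{ for }0\leq i<k,\\
Xe_{2k-1,j}&=0, & Ye_{i,2k-1}&=0.
\end{align*}
Both are nilpotent modulo $\uni$.

\begin{lemma}\label{lem:comm}
We have $\|XY-YX\|=r^{k+1}$.
\end{lemma}

\begin{proof}
For $(i,j)\in\Omega$ let $f_{ij}=\uni^{-\max\{2k-1-i-j,\,0\}}e_{ij}$. Extend this to all $i,j\geq0$ by setting $f_{k+i,k+j}=\uni^{2k}f_{ij}$ for $0\leq i,j<k$, and $f_{ij}=0$ if $\max\{i,j\}\geq2k$. The definitions give $Xf_{ij}=f_{i+1,j}$ unless $i=2k-1$ and $k\leq j<2k$. Symmetrically, $Yf_{ij}=f_{i,j+1}$ unless $j=2k-1$ and $k\leq i<2k$.

Hence, for $(i,j)\in\Omega$, we have $XYf_{ij}=f_{i+1,j+1}=YXf_{ij}$ except at $(2k-1,k-1)$ and $(k-1,2k-1)$. There we find
\[(XY-YX)e_{2k-1,k-1}=\uni^{k+1}e_{k0},\qquad(XY-YX)e_{k-1,2k-1}=-\uni^{k+1}e_{0k}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:noeigen}
For every row vector $\ell$ over $\overline{\K}$ and all $\lambda,\mu\in\overline{\K}$,
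\[\max\{\|\ell(X-\lambda)\|,\|\ell(Y-\mu)\|\}\geq r\|\ell\|.\]
\end{proposition}

\begin{proof}
Suppose that $\|\ell\|=1$ and that both norms are less than $r$. Since $X$ and $Y$ are integral and nilpotent modulo $\uni$, we have $|\lambda|,|\mu|<1$. Let $\bl_{ij}$ be the image of $\ell e_{ij}$ in the residue field of $\overline{\K}$. If $i+j\geq2k$ then $e_{ij}=Xe_{i-1,j}$, so $\bl_{ij}=0$. Thus $\bl$ does not vanish identically on the triangle $T=\{i+j\leq2k-1\}\subset\Omega$.

Let $z$ be an element of largest norm among $\uni,\lambda,\mu$, and let $\tau,\alpha,\beta$ be the residues of $\uni/z,\lambda/z,\mu/z$. They are not all zero. Since $|z|\geq r$, the entries of $\ell(X-\lambda)/z$ and $\ell(Y-\mu)/z$ have residue zero. This gives
\begin{gather}
\tau\bl_{i+1,j}=\alpha\bl_{ij},\qquad\tau\bl_{i,j+1}=\beta\bl_{ij}\qquad(i+j\leq2k-2),\label{e1}\\
\alpha\bl_{2k-1,0}=0,\qquad\beta\bl_{0,2k-1}=0,\label{e2}\\
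\alpha\bl_{k-1,k}=\tau\bl_{00}.\label{e3}
\end{gather}
Moreover $Xe_{i,j+1}=Ye_{i+1,j}$ whenever $i+j=2k-2$, so
\begin{equation}\label{e4}
\alpha\bl_{i,j+1}=\beta\bl_{i+1,j}\qquad(i+j=2k-2).
\end{equation}

Suppose that $\tau\neq0$. By \eqref{e1}, $\bl_{ij}=(\alpha/\tau)^i(\beta/\tau)^j\bl_{00}$ on $T$, so $\bl_{00}\neq0$. Then \eqref{e2} forces $\alpha=\beta=0$, contradicting \eqref{e3}.

Suppose that $\tau=0$. By symmetry we may assume $\alpha\neq0$. Then \eqref{e1} gives $\bl_{ij}=0$ for $i+j\leq2k-2$. By \eqref{e2} we have $\bl_{2k-1,0}=0$, and \eqref{e4} propagates this along the diagonal $i+j=2k-1$. So $\bl$ vanishes on $T$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:z2}
The matrices $A=1+X$ and $B=1+Y$ lie in $\GL_{3k^2}(\oo)$ and satisfy $\|AB-BA\|=r^{k+1}$. All commuting matrices $A',B'$ over $\overline{\K}$ satisfy $\max\{\|A-A'\|,\|B-B'\|\}\geq r$. Consequently $\Z^2$ is not stable.
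\end{theorem}

\begin{proof}
The matrices are unipotent modulo $\uni$, hence invertible, and their commutator is given by Lemma \ref{lem:comm}. Choose $\ell$ of norm $1$ with $\ell A'=(1+\lambda)\ell$ and $\ell B'=(1+\mu)\ell$. Then $\ell(X-\lambda)=\ell(A-A')$ and $\ell(Y-\mu)=\ell(B-B')$, and Proposition \ref{prop:noeigen} gives the lower bound. So $(A,B)$ defines a representation $\varphi_k$ of $\Z^2$ modulo $\uni^{k+1}$ that is not liftable modulo $\uni^2$.
\end{proof}

\subsection{Virtual retracts}

The absence of approximate eigenvectors survives passing to powers.

\begin{lemma}\label{lem:powers}
Let $q\geq1$ and $k+1\geq2q$. If $\|\ell\|=1$ and $|\lambda|,|\mu|\leq1$, then
\[\max\{\|\ell(A^q-\lambda)\|,\|\ell(B^q-\mu)\|\}\geq r^{2q-1}.\]
\end{lemma}

\begin{proof}
Factor $A^q-\lambda=\prod_{i=1}^q(A-\lambda_i)$ and $B^q-\mu=\prod_{j=1}^q(B-\mu_j)$, with $\lambda_i,\mu_j$ integral. Starting from $\ell$, multiply repeatedly by the next unused factor of one of the two products. By Proposition \ref{prop:noeigen}, one of the two choices retains at least $r$ times the norm. After at most $2q-1$ steps one product is used up, say the first, and we have a vector of norm at least $r^{2q-1}$. As the factors commute modulo $\uni^{2q}$, this vector is congruent modulo $\uni^{2q}$ to $\ell(A^q-\lambda)$ times an integral matrix. The bound follows.
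\end{proof}

\begin{theorem}\label{thm:retract}
Suppose that $\Gamma$ has a finite-index subgroup $U$, a subgroup $\Lambda\leq U$ isomorphic to $\Z^2$, and a homomorphism $U\to\Z^2$ that is injective on $\Lambda$. Then $\Gamma$ is not stable.
\end{theorem}

\begin{proof}
After shrinking $U$ and $\Lambda$, we may assume that $U$ is normal. Let $g_1,\dots,g_h$ be coset representatives and $\Lambda_i=g_i\Lambda g_i^{-1}$. For each $i$ there is a homomorphism $f_i\colon U\to\Z^2$ that is injective on $\Lambda_i$. The determinant of $\sum_jc_jf_j$ on $\Lambda_i$ is a non-zero polynomial in the $c_j$. So some integer combination $f=\sum_jc_jf_j$ is injective on every $\Lambda_i$. Choose $q$ with $q\Z^2\subset f(\Lambda_i)$ for all $i$.

Let $k+1\geq2q$, and induce $\varphi_k\circ f$ from $U$ to $\Gamma$. On $U$ the result is block diagonal, with $i$-th block $u\mapsto\varphi_k(f(g_iug_i^{-1}))$. Suppose that it is liftable modulo $\uni^{2q}$. In the lift, the abelian group $\Lambda$ has a common eigenvector $\ell$ of norm $1$, with integral eigenvalues. Some block $\ell_i$ of $\ell$ has norm $1$, and $\Lambda$ contains elements acting on that block as $A^q$ and $B^q$. Thus $\|\ell_i(A^q-\lambda)\|,\|\ell_i(B^q-\mu)\|\leq r^{2q}$ for some integral $\lambda,\mu$, contradicting Lemma \ref{lem:powers}.
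\end{proof}

\begin{example}\label{ex:retract}
A non-free right-angled Artin group retracts onto $\Z^2$. A torus knot group $\langle a,b\mid a^m=b^n\rangle$ with $m,n\geq2$ is virtually $F\times\Z$, with $F$ free and non-trivial. In a pure braid group on at least three strands, the full twist and the square of a standard generator of the braid group commute and are independent in the abelianisation. Finally, $\BS(m,\pm m)=\langle a,b\mid ba^{\pm m}b^{-1}=a^m\rangle$ surjects onto $\Z\rtimes_{\pm1}\Z$, injectively on $\langle a^m,b^2\rangle\cong\Z^2$. So Theorem \ref{thm:retract} applies in all these cases.
\end{example}

\section{Surface groups}\label{s:graded}

Representations of a surface group of higher genus need not have eigenvectors, so a different obstruction is needed. We will bound the rank of a lattice in terms of its reduction modulo $\uni^2$. The field $\K$ is still arbitrary.

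\subsection{Deficient representations}

For a group $U$, let $\mm\subset\oo[U]$ be the ideal generated by $\uni$ and the augmentation ideal. The graded $\kk$-algebra $R(U)=\bigoplus_j\mm^j/\mm^{j+1}$ is generated by $R(U)_1$, and the class $t\in R(U)_1$ of $\uni$ is central. An $\oo[U]$-module $N$ gives a graded $R(U)$-module $\gr N=\bigoplus_jN\mm^j/N\mm^{j+1}$.

Let $\lin N$ be the graded $R(U)$-module with generators $\gr_0N$ and relations
\[\ker\bigl(\gr_0N\otimes_{\kk}R(U)_1\to\gr_1N\bigr).\]
It surjects onto $\gr N$. Since $\uni^2\in\mm^2$, it depends only on $N/\uni^2N$.

\begin{definition}
A representation $N$ of $U$ modulo $\uni^k$, of rank $n$ and with $k\geq2$, is \emph{deficient} if $\mm$ acts nilpotently on it and, for all large $j$,
\[(\lin N)_{j+1}=(\lin N)_j\,t\qquad\text{and}\qquad\dim_{\kk}(\lin N)_j<n.\]
\end{definition}

\begin{lemma}\label{lem:deficient}
A non-empty finite direct sum of twists of a deficient representation is not liftable modulo $\uni^2$.
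\end{lemma}

\begin{proof}
The construction $\lin$ is compatible with direct sums and with automorphisms of $U$, which act on $R(U)$ fixing $t$. So the sum $N$ is itself deficient, say of rank $n$. Suppose that $L$ is a lattice with $L/\uni^2L\cong N/\uni^2N$. Then $\gr L$ is a quotient of $\lin N$.

For large $j$ we get $L\mm^{j+1}=\uni L\mm^j+L\mm^{j+2}$, and by iteration $L\mm^{j+1}=\uni L\mm^j+L\mm^i$ for all $i>j$. As $\mm$ is nilpotent on $L/\uni L$, for large $i$ we have $L\mm^i\subset\uni^{j+1}L\subset\uni L\mm^j$. Hence $L\mm^{j+1}=\uni L\mm^j$. But $L\mm^j$ is free of rank $n$ over $\oo$, so $\dim\gr_jL=n>\dim(\lin N)_j$, a contradiction.
\end{proof}

\subsection{The construction}

Let $\Sigma=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]\rangle$ with $g\geq1$, and let $F$ be the free group on the same generators.

\begin{proposition}\label{prop:surface}
For every $D\geq1$, the group $\Sigma$ has a deficient representation $N_D$ modulo $\uni^{D+1}$.
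\end{proposition}

\begin{proof}
\emph{Step 1: the graded algebra.} Put $x_l=a_l-1$, $y_l=b_l-1$, and
\[\theta=\sum_l(x_ly_l-y_lx_l),\qquad\Pi=\kk\langle x_1,y_1,\dots,x_g,y_g\rangle/(\theta).\]
The relator of $\Sigma$ expands as $1+\theta$ plus terms of degree at least $3$. So $R(\Sigma)$ is a quotient of $\Pi[t]$.

Let $J\subset\oo[\Sigma]$ be the augmentation ideal, and $V=\oo[\Sigma]/J^D$. This is the free $\oo$-algebra on the $x_l,y_l$, modulo the words of length $D$ and the surface relation. Call a word \emph{reduced} if it does not contain $x_1y_1$. Declare longer words to be smaller, and order words of equal length lexicographically with $x_1$ largest. Then $x_1y_1$ is the leading word of the relation, and it does not overlap itself. By the Diamond Lemma \cite{Ber}, the reduced words form a basis of $\Pi$, and those of length less than $D$ form an $\oo$-basis of $V$ (compare \cite{Lab}). In $V$, a letter times a reduced word of length $i$ is a combination of longer reduced words, whose part of length $i+1$ reduces to the product in $\Pi$ if $i+1<D$.

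For every $i\geq0$, with $\Pi_{-1}=0$, the sequence
\begin{equation}\label{koszul}
0\to\Pi_{i-1}\xrightarrow{\ u\mapsto(x_lu,\,y_lu)_l\ }\Pi_i^{2g}\xrightarrow{\ (v_l,w_l)_l\mapsto\sum_l(x_lw_l-y_lv_l)\ }\Pi_{i+1}\to0
\end{equation}
is exact. In the middle this holds because $\theta$ is the only defining relation. On the left it holds because $y_1u$ is reduced whenever $u$ is a reduced word.

\medskip

\emph{Step 2: the representation.} Extend the left action of $F$ on $V$ to $V\oplus\oo e$ by
\[x_1e=\uni e,\qquad y_1e=\sum_{i=0}^{D-1}\uni^{D-i}x_1^i\in V,\qquad x_le=y_le=0\quad(l\geq2).\]
The generators are unipotent modulo $\uni$, so they act invertibly. Since $x_1^D=0$ in $V$,
\begin{equation}\label{defect}
\theta e=(x_1y_1-y_1x_1)e=(x_1-\uni)y_1e=-\uni^{D+1}\cdot1\in V.
\end{equation}
Hence $[a_1,b_1]$ fixes $e$ modulo $\uni^{D+1}$. The other commutators fix $e$, and the relator is trivial on $V$. Let $N$ be the dual lattice, a right $\oo[F]$-module, and let $n$ be its rank. Then $N_D=N/\uni^{D+1}N$ is a representation of $\Sigma$.

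\medskip

\emph{Step 3: the graded module.} The dual basis of $N$ consists of $e^*$ and the $u^*$, for reduced words $u$ of length $|u|<D$. Set $\deg e^*=0$ and $\deg u^*=D-1-|u|$. Let $N^{(j)}$ be spanned over $\oo$ by the elements $\uni^ab$, with $b$ a basis vector, $a\geq0$ and $a+\deg b\geq j$. By Steps 1 and 2, each of $\uni,x_l,y_l$ maps $N^{(j)}$ into $N^{(j+1)}$.

So $P=\bigoplus_jN^{(j)}/N^{(j+1)}$ is a graded module over $\kk\langle x_l,y_l\rangle[t]$, free over $\kk[t]$ on the dual basis. In $P$, the element $\theta$ kills every basis vector except $1^*$, which has degree $D-1$ and by \eqref{defect} satisfies
\begin{equation}\label{theta}
1^*\theta=-e^*t^{D+1}\neq0.
\end{equation}
In particular $P/P_{>D}$ is a $\Pi[t]$-module.

The quotient $M=P/Pt$ is the direct sum of the trivial $\Pi$-module $\kk e^*$ and of $M'=\bigoplus_{j=0}^{D-1}M'_j$, where $M'_j=\Pi_{D-1-j}^*$. Dualising \eqref{koszul}, we see that $M'$ is generated in degree $0$ and that
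\[M'_{j-1}\to M'_j\otimes\Pi_1\to M'_{j+1}\to0\]
is exact for $j\geq1$, where the first map is $v\mapsto\sum_l(vx_l\otimes y_l-vy_l\otimes x_l)$. By induction on the degree, $M'$ is presented over $\Pi$ by generators of degree $0$ and relations of degree $1$. The same is then true of $M$.

It follows that $P$ is generated in degree $0$, so $N^{(j)}=N\mm^j+N^{(j+1)}$. Since $N^{(i)}\subset\uni^jN$ for large $i$, we get $N^{(j)}=N\mm^j$. Thus $\mm$ is nilpotent on $N_D$, and $\gr_jN_D=P_j$ for $j=0,1$.

\medskip

\emph{Step 4: deficiency.} Let $Q$ be the graded $\Pi[t]$-module with generators $P_0$ and relations $\ker(P_0\otimes\Pi[t]_1\to P_1)$. It surjects onto both $\lin N_D$ and $P/P_{>D}$. The $\Pi$-modules $Q/Qt$ and $M$ agree in degrees $0$ and $1$ and are presented in those degrees, so $Q/Qt\cong M$. Therefore
\[\dim Q_j\leq\sum_{i\leq j}\dim M_i=\dim P_j,\]
and $Q_j\to P_j$ is bijective for $j\leq D$. Also $Q_{j+1}=Q_jt$ for $j\geq D-1$, since $M$ vanishes in degrees at least $D$.

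Both $P_{D-1}$ and $P_D$ have dimension $n$, and $t$ is a bijection between them. For each letter $z$, define an operator $T_z$ on $Q_{D-1}=P_{D-1}$ by $vz=(vT_z)t$. Write $\theta(T)$ for $\theta$ evaluated at these operators. Since $t$ is central, the identity $v\theta=(v\,\theta(T))t^2$ holds both in $P$ and in $Q$. Take $v=1^*$. In $P$, \eqref{theta} shows that $v\,\theta(T)\neq0$. In $Q$ we have $v\theta=0$, so the surjection $t^2\colon Q_{D-1}\to Q_{D+1}$ has a kernel. We conclude that
\begin{equation}\label{Q}
Q_{j+1}=Q_jt\quad\text{and}\quad\dim Q_j<n\qquad\text{for all }j>D.
\end{equation}
These properties pass to the quotient $\lin N_D$.
\end{proof}

\begin{theorem}\label{thm:surface}
Suppose that $\Sigma$ is a normal subgroup of $\Gamma$, and that every finite-index subgroup of $\Sigma$ contains $\Sigma\cap V$ for some finite-index normal subgroup $V$ of $\Gamma$. Then $\Gamma$ is not stable. In particular, a group containing $\Sigma$ with finite index is not stable.
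\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:induce} to $N_D$. By Lemma \ref{lem:deficient}, the resulting representation of $\Gamma$ modulo $\uni^{D+1}$ is not liftable modulo $\uni^2$. For the last statement, replace $\Sigma$ with its normal core, which is again a surface group of positive genus.
\end{proof}

The case $g=1$ has a consequence that we need in Section \ref{s:class}. There $N_D$ is a representation of $\Z^2$ whose generators have $p$-power order, so it factors through $(\Z/p^s\Z)^2$ for all large $s$.

\begin{corollary}\label{cor:commutative}
Let $g=1$ and let $s$ be as above. Let $U$ be a group such that $R(U)$ is commutative. Then the pullback $N'$ of $N_D$ along a surjection $f\colon U\to(\Z/p^s\Z)^2$ is deficient.
\end{corollary}

\begin{proof}
Choose preimages $a,b\in U$ of the two generators. Then $R(U)_1$ is spanned by $t$, the classes $x,y$ of $a-1,b-1$, and the classes of $u-1$ for $u\in\ker f$. The last ones kill $(\lin N')_0$, hence all of $\lin N'$ by commutativity. So $\lin N'$ is generated by $P_0$ over $\kk[x,y,t]=\Pi[t]$, and it satisfies the relations of $Q$. Now apply \eqref{Q}.
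\end{proof}

\section{Linear estimates}\label{s:linear}

We now prove Theorem \ref{intro:linear}. Modules and cochains on $\hG$ are continuous throughout. The implication $3\Rightarrow1$ below is the cohomological correction procedure of \cite{DGLT} and \cite[Section 7]{FF}, run on $\hG$. The implication $2\Rightarrow3$ uses the classical description of cup products by triangular matrices, as in \cite{Dwy}.

\begin{theorem}\label{thm:linear}
The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is stable with a linear estimate.
\item For some $k\geq1$, every representation of $\Gamma$ modulo $\uni^{2k}$ is liftable modulo $\uni^{k+1}$.
\item There is $l\geq0$ such that $\uni^l\HH^2(\hG;M)=0$ for every finite $\oo[\hG]$-module $M$.
\end{enumerate}
Moreover, $\Gamma$ is stable with an optimal estimate if and only if $\cd_p(\hG)\leq1$.
\end{theorem}

By Item 2, an estimate that is not linear is at best quadratic.

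\begin{proof}
$1\Rightarrow2$. Take $k$ large in Lemma \ref{lem:dictionary}.

\medskip

$3\Rightarrow1$. Let $k>2l$, and let $\varphi\colon\hG\to\GL_n(\oo)$ be a locally constant map that is a homomorphism modulo $\uni^k$. Write $\varphi(g)\varphi(h)=(1+\uni^kc(g,h))\varphi(gh)$. Modulo $\uni^k$, the map $c$ is a $2$-cocycle with values in the matrices over $\oo_k$, on which $\hG$ acts by conjugation. So there is a locally constant, integral, matrix-valued map $b$ with
\[\uni^lc(g,h)\equiv g\cdot b(h)-b(gh)+b(g)\mod\uni^k.\]
Expanding the products shows that $(1-\uni^{k-l}b)\varphi$ is a homomorphism modulo $\uni^{2(k-l)}$. Since $2(k-l)>k$, we can iterate. The maps converge to a homomorphism congruent to $\varphi$ modulo $\uni^{k-l}$.

\medskip

$2\Rightarrow3$. We prove a more precise claim: if $1\leq j\leq k$ and every representation modulo $\uni^{2k}$ is liftable modulo $\uni^{k+j}$, then Item 3 holds with $l=k-j$.

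A class $c\in\HH^2(\hG;M)$ is inflated from a finite quotient $G$. Choose exact sequences
\[0\to J\to\oo[G]\to\oo\to0,\qquad0\to Z\to\oo[G]^s\to J\to0.\]
They split over $\oo$, so $G$ acts on their middle terms by matrices of the form $\left(\begin{smallmatrix}\rho_J&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\rho_Z&b\\0&\rho_J\end{smallmatrix}\right)$. The cocycle $z(g,h)=b(g)a(h)\in Z$ represents the image of $1\in\HH^0(G;\oo)$ under the two connecting maps. By dimension shifting, $c$ is represented by $f\circ z$ for some $G$-map $f\colon Z\to M$. The map
\[\varphi=\begin{pmatrix}\rho_Z&\uni^kb&0\\0&\rho_J&\uni^ka\\0&0&1\end{pmatrix}\]
is a homomorphism modulo $\uni^{2k}$. Let $\psi$ be a homomorphism congruent to it modulo $\uni^{k+j}$, and write the upper right block of $\psi$ as $\uni^{k+j}\sigma$, with $\sigma\colon\hG\to Z$. The upper right block of $\psi(gh)=\psi(g)\psi(h)$ reads
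\[\uni^{k+j}\sigma(gh)\equiv\uni^{k+j}\bigl(g\cdot\sigma(h)+\sigma(g)\bigr)+\uni^{2k}z(g,h)\mod\uni^{2k+j}.\]
Hence $\uni^{k-j}z+\delta\sigma=\uni^kz'$ for a continuous cochain $z'$ with values in $Z$. It is a cocycle, since $Z$ is a free $\oo$-module. Applying $f$ gives $\uni^{k-j}c\in\uni^k\HH^2(\hG;M)$.

As $c$ was arbitrary, $E=\uni^{k-j}\HH^2(\hG;M)$ satisfies $E=\uni^jE$. A power of $\uni$ kills $M$, so $E=0$. This proves the claim.

\medskip

The claim with $j=k$, together with the proof of $3\Rightarrow1$, shows that the estimate is optimal exactly when Item 3 holds with $l=0$. A finite $\F_p[\hG]$-module $M$ is a direct summand of $M\otimes_{\F_p}\kk$, so this is equivalent to $\cd_p(\hG)\leq1$.
\end{proof}

\begin{corollary}\label{cor:sylow}
Let $\K$ have characteristic $0$. If a Sylow $p$-subgroup $S$ of $\hG$ has an open subgroup $S_0$ with $\cd_p(S_0)\leq1$, then $\Gamma$ is stable with a linear estimate.
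\end{corollary}

\begin{proof}
Restriction embeds $\HH^2(\hG;M)$ in $\HH^2(S;M)$, and the latter is killed by $[S:S_0]$, by restriction and corestriction \cite[Chapter I]{Ser}.
\end{proof}

\section{Classification in characteristic $0$}\label{s:class}

In this section $\K$ has \textbf{characteristic $0$}. The obstructions of Sections \ref{s:z2} and \ref{s:graded} will deal with groups that have a representation with image of dimension at least $2$. For the remaining groups we need a third obstruction, coming from finite groups.

\subsection{Finite groups with large Sylow subgroups}

We use Minkowski's lemma in the following form.

\begin{lemma}\label{lem:mink}
If $g\in\GL_n(\oo)$ has finite order and $(g-1)^2\equiv0\bmod p^3$, then $g=1$.
\end{lemma}

\begin{proof}
Each eigenvalue $\zeta$ satisfies $|\zeta-1|^2\leq|p|^3$, whereas a root of unity $\zeta\neq1$ satisfies $|\zeta-1|\geq|p|$. Since $g$ is diagonalisable, $g=1$.
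\end{proof}

Let $G$ be a finite group whose order is divisible by $p^k$, with $k\geq3$. Let $J\subset\oo[G]$ be the augmentation ideal. The element $\sum_{g\in G}g$ lies in $J$ modulo $p^k$, and spans a free direct summand of $J/p^kJ$. Let $H$ be the quotient by this summand. It is a representation of $G$ modulo $p^k$, of rank $|G|-2$, and it is isomorphic to each of its twists.

\begin{proposition}\label{prop:heart}
For $h\geq1$, the representation $H^{\oplus h}$ of $G$ is not liftable modulo $p^3$.
\end{proposition}

\begin{proof}
Suppose that $L$ is a $G$-lattice lifting it modulo $p^3$, with character $\chi$. Let $1\neq g\in G$, put $C=\langle g\rangle$, and let $u_1=1,u_2,\dots,u_j$ represent the cosets in $G/C$. Then
\[J=(g-1)\oo[C]\oplus\bigoplus_{i\geq2}(u_i-1)\oo[C].\]
So there is a surjection $\oo[C]^j\to J$ whose kernel is a trivial module of rank one. Reducing it modulo $p^3$ and projecting, we get a surjection $(\oo/p^3\oo)[C]^j\to H/p^3H$. Its kernel $E$ is an extension of two trivial modules, so it is killed by $(g-1)^2$.

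The sum of $h$ copies of this map lifts to a map $\oo[C]^{jh}\to L$, which is onto by Nakayama's lemma. Its kernel is a $C$-lattice of rank $2h$ that reduces to $E^{\oplus h}$ modulo $p^3$. By Lemma \ref{lem:mink}, $g$ acts trivially on this kernel. Therefore $\chi(g)=-2h$.

Since $\chi(1)=h(|G|-2)$, the multiplicity of the trivial character in $\chi$ is $-h$, which is absurd.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
Suppose that $\Gamma$ has no non-abelian free subgroup, or that $d(\Gamma)<\infty$. Let $S$ be a Sylow $p$-subgroup of $\hG$. If $S$ is finite or virtually $\Z_p$, then $\Gamma$ is stable with a linear estimate. Otherwise $\Gamma$ is not stable.
\end{theorem}

\begin{proof}
The first statement follows from Corollary \ref{cor:sylow}. Assume that $S$ is neither finite nor virtually $\Z_p$.

If $d(\Gamma)<\infty$, fix a lattice $\rho_0$ with $\dim\rho_0(\hG)=d(\Gamma)$, and let $\Delta\leq\hG$ be its kernel. For any lattice $\rho$, the surjection $(\rho_0\oplus\rho)(\hG)\to\rho_0(\hG)$ has kernel $\rho(\Delta)$. By maximality this compact group has dimension $0$, so it is finite. Lemma \ref{lem:mink} then gives:
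\begin{equation}\label{star}
\text{if $g\in\Delta$ acts trivially on $L/p^2L$ for a lattice $L$, then it acts trivially on $L$.}
\end{equation}
If $d(\Gamma)=\infty$, fix any lattice $\rho_0$ with $\dim\rho_0(\hG)\geq2$.

\medskip

\emph{Case 1: $d(\Gamma)\leq1$.} The group $S/(S\cap\Delta)$ embeds in $\rho_0(\hG)$, so it is finite or virtually $\Z_p$. Hence $S\cap\Delta$ is infinite. For every $k\geq3$ there is thus an open normal subgroup $V\leq\hG$ such that $p^k$ divides the order of $G=\Delta V/V$. Lemma \ref{lem:induce} gives a representation of $\hG$ modulo $p^k$ that restricts on $\Delta$ to $H^{\oplus h}$. If a lattice lifts it modulo $p^3$, then $\Delta\cap V$ acts trivially on that lattice by \eqref{star}. So it is a $G$-lattice, contradicting Proposition \ref{prop:heart}.

\medskip

In the remaining cases $\rho_0(\hG)$ is a compact $p$-adic Lie group of dimension at least $2$. We use the following facts from \cite[Chapters 1, 3, 4 and 8]{DDMS}. There is an open normal uniform subgroup $W$ of $\rho_0(\hG)$. The sets $W_s=\{w^{p^s}:w\in W\}$ are open normal subgroups of $\rho_0(\hG)$, and $W_s/W_{2s}\cong(\Z/p^s\Z)^{\dim W}$. Fix continuous surjections $f_s\colon W_s\to(\Z/p^s\Z)^2$, and let $U_s\leq\hG$ be the preimage of $W_s$.

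\medskip

\emph{Case 2: $2\leq d(\Gamma)<\infty$.} Let $s\geq2$ and $g,h\in W_s$. Since $[g,h]\in W_{2s}$, we have $[g,h]=w^{p^2}$ with $w\in W_s$. In $\oo[W_s]$, the identity $v^p-1=(v-1)(1+v+\dots+v^{p-1})$ shows that $v-1\in\mm^j$ implies $v^p-1\in\mm^{j+1}$. Hence $gh-hg=hg([g,h]-1)\in\mm^3$, and $R(W_s)$ is commutative.

Given a large $D$, choose $s$ large, and let $N'$ be the pullback of $N_D$ along $f_s$. It is deficient by Corollary \ref{cor:commutative}. Induce it from $U_s$ to $\hG$. If a lattice $L$ lifts the result modulo $p^2$, then $\Delta$ acts trivially on $L$ by \eqref{star}. So $L$ is a $W_s$-lattice lifting a sum of twists of $N'$ modulo $\uni^2$, contradicting Lemma \ref{lem:deficient}.

\medskip

\emph{Case 3: $d(\Gamma)=\infty$.} Now $\Gamma$ has no non-abelian free subgroup. Let $k$ be large and let $X,Y$ be the matrices of Section \ref{s:z2}. For $s$ large, $1+p^2X$ and $1+p^2Y$ define a representation of $(\Z/p^s\Z)^2$ modulo $\uni^{k+1}$. Pull it back to $U_s$ along $f_s$ and induce to $\hG$. Suppose that $\psi$ is a lattice lifting the result modulo $p^2\uni^2$.

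Let $\Gamma_0\leq\Gamma$ be the preimage of $U_s$. The linear group $\psi(\Gamma_0)$ has no non-abelian free subgroup, so it is virtually solvable by the Tits alternative in characteristic $0$ \cite{Tits}. Thus the identity component $\mathbf{G}^0$ of its Zariski closure is solvable.

We claim that every $g\in\psi(\Gamma_0)$ lies in $\mathbf{G}^0$. Indeed $g\equiv1\bmod p^2$, and $g^j\in\mathbf{G}^0$ for some $j\geq1$. If a polynomial $\Phi$ vanishes on $\mathbf{G}^0$, then $z\mapsto\Phi(\exp(z\log g))$ is a power series converging on $\Z_p$ and vanishing on $j\Z$. It is therefore zero, and $\Phi(g)=0$.

By the Lie--Kolchin theorem, $\psi(\Gamma_0)$ has a common eigenvector $\ell$ of norm $1$ over $\overline{\K}$. The induced representation is block diagonal on $\Gamma_0$, and some block $\ell_i$ of $\ell$ has norm $1$. Since $\Gamma_0$ has dense image in $U_s$, it contains elements acting on that block as $1+p^2X$ and $1+p^2Y$. Dividing the two approximate eigenvalue equations by $p^2$ gives $\|\ell_i(X-\lambda)\|,\|\ell_i(Y-\mu)\|\leq r^2$ for some $\lambda,\mu$. This contradicts Proposition \ref{prop:noeigen}.
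\end{proof}

\subsection{Corollaries}

\begin{corollary}\label{cor:class}
\begin{enumerate}
\item A virtually polycyclic group is stable if and only if it is virtually cyclic.
\item A wreath product $\Lambda\wr\Z$ is stable if and only if $\Lambda$ does not surject onto $\Z/p\Z$.
\item An infinite residually finite $p$-group, such as Grigorchuk's group for $p=2$, is not stable.
\item For $n\geq3$, the group $\SL_n(\Z)$ is not stable.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The Sylow subgroup $S$ is a $p$-adic Lie group whose dimension is the Hirsch length.

2. One direction is \cite[Theorem 1.8]{FF}. For the other, $\Lambda\wr\Z$ has the same profinite completion as the solvable group $\Lambda^{\mathrm{ab}}\wr\Z$ \cite{Gru}. If $\Lambda$ surjects onto $\Z/p\Z$, then $S$ surjects onto $\Z/p\Z\wr\Z/p^j\Z$ for all $j$. So $S$ has infinite rank.

3. Here $S=\hG$ contains the infinite periodic group $\Gamma$, so it has no torsion-free open subgroup.

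4. By the congruence subgroup property \cite{BMS}, $\hG=\prod_q\SL_n(\Z_q)$, the product running over all primes. Given a lattice $\rho$, some open subgroup $\prod_qV_q$ has pro-$p$ image, where each $V_q$ is either pro-$q$ or the perfect group $\SL_n(\Z_q)$. So $\rho$ kills $V_q$ for $q\neq p$, and $d(\Gamma)=n^2-1$. Also $S$ has dimension $n^2-1$.
\end{proof}

Baumslag--Solitar groups need not satisfy the hypotheses of Theorem \ref{thm:class}. We treat them by adapting the argument with roots of unity from \cite[Section 8]{FF}.

\begin{proposition}\label{prop:BS}
The group $\BS(m,n)=\langle a,b\mid ba^nb^{-1}=a^m\rangle$ is stable if and only if $\nu_p(m)\neq\nu_p(n)$.
\end{proposition}

\begin{proof}
Sufficiency is \cite[Theorem 1.9]{FF}, and the case $|m|=|n|$ is in Example \ref{ex:retract}. So let $|m|\neq|n|$ and $u=m/n\in\Z_p^\times$. In any lattice, $a^m$ and $a^n$ are conjugate. Thus each eigenvalue $\zeta$ of $a$ satisfies $\zeta^{m^j}=\zeta^{n^j}$ for some $j\geq1$, and is a root of unity.

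Let $k\geq3$, and let $h$ be the order of $u$ modulo $p^k$. Send $a$ to the diagonal matrix with entries $(1+p^2)^{u^j}$, for $0\leq j<h$. Send $b$ to the cyclic permutation matrix with $bab^{-1}\equiv a^u\bmod p^k$. This is a representation modulo $p^k$. In a lift modulo $p^3$ we would have $(a-1)/p^2\in\GL_h(\oo)$, so every eigenvalue would satisfy $|\zeta-1|=|p|^2$. No root of unity does.
\end{proof}

\section{Finite groups in positive characteristic}\label{s:charp}

In this section $\K$ has \textbf{characteristic $p$}. We first show that the Sylvester equation $BC=CA$ is unstable, and then encode it in a finite group.

For $k\geq2$, let $M_0$ and $M_1$ be free $\oo$-modules with bases $f_1,\dots,f_{k-1}$ and $e_1,\dots,e_k$. With the convention $f_k=e_{k+1}=0$, define
\[Af_i=f_{i+1},\qquad Be_i=\uni e_{i+1},\qquad Cf_i=\uni^ie_i.\]
Then $BC\equiv CA\bmod\uni^k$.

\begin{lemma}\label{lem:sylvester}
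No matrices $A',B',C'$ over $\oo$ that are congruent to $A,B,C$ modulo $\uni^2$ satisfy $B'C'=C'A'$.
\end{lemma}

\begin{proof}
Suppose that they do. Since $M_0$ has smaller rank than $M_1$, there is a row vector $\ell$ of norm $1$ with $\ell C'=0$. Then $\ell(B')^iC'=\ell C'(A')^i=0$ for all $i$. Both $B'/\uni$ and $C'f_1/\uni$ are integral, and reducing $\ell(B'/\uni)^i(C'f_1/\uni)=0$ modulo $\uni$ gives $\ell e_{i+1}\equiv0$ for $0\leq i<k$. This contradicts $\|\ell\|=1$.
\end{proof}

Let $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Let $T=(\F_q^\times)^2$ act on $\F_q^3$ by $(s,s')\cdot(u,v,w)=(su,sv,s'w)$, and put $G=\F_q^3\rtimes T$.

\begin{theorem}\label{thm:finite}
If $\F_q\subset\K$, which is automatic for $p$ odd, then $G$ is not stable. Otherwise $G\times\F_4^\times$ is not stable.
\end{theorem}

\begin{proof}
Suppose that $\F_q\subset\K$. Let $N=\bigoplus_{i,j\in\{0,1\}}N_{ij}$, where $N_{ij}$ is a copy of $M_j/\uni^kM_j$. Define three operators on $N$, equal to zero on the summands not mentioned:
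\begin{itemize}
\item $E_1\colon N_{0j}\to N_{1j}$ is the identity, for $j=0,1$;
\item $E_2\colon N_{0j}\to N_{1j}$ is $A$ for $j=0$, and $B$ for $j=1$;
\item $E_3\colon N_{i0}\to N_{i1}$ is $C$, for $i=0,1$.
\end{itemize}
They commute, have square zero, and satisfy $E_1E_2=0$. Let $(u,v,w)$ act as $(1+uE_1+vE_2)(1+wE_3)$, and let $(s,s')$ act on $N_{ij}$ as the scalar $s^i(s')^j$. This is a representation of $G$ modulo $\uni^k$.

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\F_q^3$, and put
\[\xi_c=-\sum_{u\in\F_q^\times}u^{-1}[u\epsilon_c]\in\oo[G],\qquad c=1,2,3.\]
These three elements commute. Conjugation by $(s,s')$ multiplies $\xi_1,\xi_2$ by $s$, and $\xi_3$ by $s'$. Since $q>2$ we have $\sum_uu^{-1}=0$, so $\xi_c$ acts on $N$ as $E_c$.

Suppose that a lattice $L$ lifts $N$ modulo $\uni^2$. The order of $T$ is prime to $p$, and the four characters above are distinct. So $L$ is a direct sum of $T$-eigenspaces $L_{ij}$ lifting the $N_{ij}$ modulo $\uni^2$. The elements $\xi_1,\xi_2$ map $L_{0j}$ to $L_{1j}$, with $\xi_1$ doing so bijectively, and $\xi_3$ maps $L_{i0}$ to $L_{i1}$. Define
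\[A'=\xi_1^{-1}\xi_2|_{L_{00}},\qquad B'=\xi_1^{-1}\xi_2|_{L_{01}},\qquad C'=\xi_3|_{L_{00}}.\]
These are congruent to $A,B,C$ modulo $\uni^2$. On $L_{00}$ we have $\xi_1B'C'=\xi_2\xi_3=\xi_3\xi_2=\xi_1C'A'$, so $B'C'=C'A'$. This contradicts Lemma \ref{lem:sylvester}.

Now suppose that $p=2$ and $\F_4\not\subset\K$. Construct $N$ over the ring of integers $\oo'=\oo\otimes_{\F_2}\F_4$ of $\K(\F_4)$. View it as a representation of $G\times\F_4^\times$ over $\oo_k$, the second factor acting by scalars. If $c$ generates that factor, the idempotent $1+c+c^2$ kills $N$, hence kills every lift. So a lift modulo $\uni^2$ is an $\oo'[G]$-lattice lifting $N$, which was just excluded.
\end{proof}

The next proposition extends the stability of $\Z/2\Z$ proved in \cite[Subsection 7.4]{FF}.

\begin{proposition}\label{prop:cyclic}
Let $l$ be a power of $p$. Every representation of $\Z/l\Z$ modulo $\uni^{l^2m}$ is liftable modulo $\uni^m$. In particular $\Z/l\Z$ is stable.
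\end{proposition}

\begin{proof}
We have $(1+X)^l=1+X^l$. So let $X$ act on $L=\oo^n$ with $X^l\equiv0\bmod\uni^{l^2m}$; we need $X'\equiv X\bmod\uni^m$ with $(X')^l=0$. Put $Y=\uni^{-lm}X$. As $Y^l$ is integral, $Y$ preserves $L'=\sum_{j<l}Y^jL$, and $L\subset L'\subset\uni^{-(l-1)lm}L$.

Choose a basis $(e_i)$ of $L$ such that $(\uni^{-a_i}e_i)$ is a basis of $L'$, with $0\leq a_i\leq(l-1)lm$. In this basis $X_{ij}\in\uni^{lm+a_j-a_i}\oo$. Divide $[0,(l-1)lm]$ into $l$ consecutive intervals of length $(l-1)m$, and let $\beta(i)$ be the number of the interval containing $a_i$. If $\beta(i)\leq\beta(j)$ then $a_i-a_j\leq(l-1)m$, so $X_{ij}\in\uni^m\oo$. Replacing these entries with $0$ gives a strictly block triangular matrix $X'$ with $l$ blocks, as required.
\end{proof}

\section{Further remarks and open questions}\label{s:q}

Theorem \ref{thm:linear} describes linear stability for all countable groups. Theorem \ref{thm:class} shows that no other kind of stability occurs in characteristic $0$, but only under its hypotheses. We were unable to remove them.

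\begin{question}
In characteristic $0$, does every stable group satisfy the conditions of Theorem \ref{thm:linear}?
\end{question}

This is the linear version of a question in \cite[Subsection 10.2]{FF}. A counterexample would contain a non-abelian free subgroup and satisfy $d(\Gamma)=\infty$, and it would have to avoid Theorems \ref{thm:retract} and \ref{thm:surface}. In characteristic $p$ the analogous statement fails, since $\Z/p\Z$ is stable and has infinite cohomological dimension.

\medskip

The proof of Theorem \ref{thm:finite} uses idempotents coming from a subgroup of order prime to $p$, so it gives no information about $p$-groups.

\begin{question}
In characteristic $p$, which non-cyclic finite $p$-groups are stable? Is $(\Z/p\Z)^2$ stable?
\end{question}

\end{document}
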